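# Energy conditions and signature change on branes without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mars, Senovilla and Vera showed that the energy density of a Robertson–Walker brane between two anti-de Sitter bulks vanishes at a change of signature. We study this limit with no symmetry and no hypothesis on the shape of the signature-changing set. In any bulk, the density $\varrho$ still vanishes under the weak energy condition. The field equations then obstruct the change itself. Suppose that the bulks are Einstein spaces with different cosmological constants and that the dominant energy condition holds on the Lorentzian phase. We prove that (i) the boundary of that phase is ruled by null curves, so time can neither begin nor end, and (ii) in constant-curvature bulks of dimension at least five, a complete brane with a Lorentzian phase is Lorentzian everywhere. Both results need only the weak energy condition and a trace bound $\operatorname{tr}T\le F(\varrho)$ with $\int_0 ds/F(s)=\infty$. This integral condition is optimal for (i). An explicit signature-changing brane obeying the dominant energy condition on its Lorentzian phase shows that (ii) requires completeness.

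## I. Introduction

A smooth hypersurface can be timelike in one region and spacelike in another. Mars, Senovilla and Vera [1,2] used this to model a classical change of signature on a brane-world, with a Euclidean phase in place of the big bang. Their principal physical result, Theorem 3 of [2], concerns a Robertson–Walker (RW) brane joining two five-dimensional anti-de Sitter (AdS) spaces of curvatures $-\lambda^2\ne-\tilde\lambda^2$. Its energy density $\varrho$ is bounded in terms of $|\lambda^2-\tilde\lambda^2|$ and tends to zero at the change. They observed that this excludes $p=w\varrho$. They later built signature-changing models with $p\propto\varrho^{s}$, $0<s<1$, which obey the weak and strong energy conditions [3].

These results depend on the symmetry, which makes the change happen at one instant and reduces the dynamics to ordinary differential equations. The equations for shells of arbitrary causal character are known [4–6], but we know of no analysis of which matter they allow to reach a signature change. Maeda [7] characterised the energy conditions on spacelike and on null shells. In particular, every nontrivial spacelike shell violates the dominant energy condition. That algebraic fact does not constrain the Lorentzian phase, which is where observers live and the only place where we impose conditions. Evaporating spherical shells can become null [8], but they exchange energy with the bulk.

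Without symmetry there are three difficulties. The boundary of the Lorentzian phase need not be a submanifold, the metric may degenerate there to infinite order, and the shell tensor may vanish there as well. Our arguments cover all three.

We use several earlier ideas. A differential equation for the norm of the normal was applied to umbilical hypersurfaces in [2]. We find one for general shells and combine it with Osgood's uniqueness criterion. Corollary 1(b) adapts Hawking's conservation theorem [9]. Lemma 3 is a mixed-signature version of a result of do Carmo and Dajczer [10]. The null curves we obtain are analogous to those in the line theorems of Klyachin [11] and Umehara and Yamada [12], whose hypotheses concern the mean curvature.

### A. Summary of results and plan

Section II sets up coordinates near a null point. Section III extends the vanishing of $\varrho$ to general branes, which is elementary, and introduces *tame* matter. This class includes all matter obeying the dominant energy condition.

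The main results are the following.

- The boundary of a tame Lorentzian phase between Einstein spaces with different cosmological constants is ruled by null curves (Theorem 1, Section IV).
- The integral condition defining tameness cannot be weakened in that statement (Theorem 2, Section V).
- In the bulks of [2], a complete tame brane cannot change signature at all (Theorem 3, Section V).

For equal cosmological constants our conclusions are weaker. Theorem 3 is not proved for four-dimensional bulks or for bulks with Weyl curvature.

The bulk has dimension $m+1\ge3$ and its gravitational coupling is set to one. The brane is connected, and all data are smooth up to it from each side.

## II. General shells near a null point

### A. Basic objects

Two spacetimes $(\mathcal M^\pm,g^\pm)$ are glued along $\Sigma$ as in Theorem 1 of [2]. They induce the same first fundamental form $h$. They also carry transverse fields (riggings) with equal norms and equal products with the tangent vectors $e_a$. These are identified with one field $\ell$ pointing from $\mathcal M^-$ to $\mathcal M^+$.

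Let $n$ be the normal with $g(n,\ell)=1$, and put $\nu=g(n,n)$. The Lorentzian, null and Euclidean phases $\Sigma_L,\Sigma_0,\Sigma_E$ are the sets where $\nu$ is positive, zero and negative. We study
$$S_L:=\partial\Sigma_L\subset\Sigma_0 .$$
On $\Sigma_0$ the normal is tangent and spans the kernel of $h$. Define
$$K^\pm_{ab}=g(\nabla^\pm_an,e_b),\qquad \mathcal H^\pm_{ab}=g(\nabla^\pm_a\ell,e_b),\qquad \varphi^\pm_a=-g(\nabla^\pm_an,\ell).$$
Brackets denote the jump from $-$ to $+$, and a bar denotes the mean of the two sides. The tensor $y_{ab}=[\mathcal H_{ab}]$ is smooth and symmetric, and $[K_{ab}]=\nu y_{ab}$ [4].

On $\Sigma_L$ put $L=\sqrt\nu$, so that $n/L$ is the unit normal. Israel's formula [13] gives the physical energy-momentum tensor, including any tension:
$$T_{ab}=-L\,(y_{ab}-h_{ab}h^{cd}y_{cd}).\tag{1}$$

### B. An adapted rigging

Fix $o\in\Sigma_0$ and a function $t$ with $dt(n)>0$ at $o$. Its level sets, the *slices*, are spacelike near $o$. One of their two null normal directions is transverse to $\Sigma$ at $o$. Choose $\ell$ along it, scaled so that $g(\ell,e_a)=\partial_at$.

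The tangent field $n-\nu\ell$ then satisfies $dt(n-\nu\ell)=1$. Take coordinates $x^A$, $A=1,\dots,m-1$, constant along it. This gives
$$n=\partial_t+\nu\ell,\qquad h=-\nu\,dt^2+q_{AB}\,dx^Adx^B,\tag{2}$$
with $q$ positive definite. Capital indices are moved with $q$. The same construction works around points of $\Sigma_L$.

We work in a small coordinate box $\mathcal U$ centred at $o$, on which all smooth quantities are bounded. The letter $C$ denotes positive constants.

On each side
$$\nabla_an=K_a{}^Be_B+K_{at}\,\ell-\varphi_a n,$$
and the product with $n$ gives
$$K^\pm_{at}=\tfrac12\partial_a\nu+\nu\varphi^\pm_a.\tag{3}$$
In particular, a $t$-line on which $\nu$ and $d\nu$ vanish is, up to parametrisation, a null geodesic of both bulks.

By (1) and (2), the components of $\tau^{ab}:=L\,T^{ab}$ are
$$\begin{aligned}\mu&:=\tau^{tt}=-q^{AB}y_{AB},\qquad j^A:=\tau^{tA}=q^{AB}y_{tB},\\ \pi^{AB}&:=\tau^{AB}=-y_{tt}\,q^{AB}-\nu\,(y^{AB}+\mu q^{AB}).\end{aligned}\tag{4}$$
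These are smooth across $\Sigma_0$. They form the shell tensor of the generalised Israel formula [4].

For the observer $u=\partial_t/L$, and for $v$ tangent to a slice,
$$E:=T(u,u)=\mu L,\qquad T(u,v)=-j_Av^A,\qquad T(v,v)=P_{AB}v^Av^B,\tag{5}$$
where $P:=\pi/L$.

## III. Matter and field equations on the Lorentzian phase

### A. The energy density

Under the weak energy condition, define $\varrho$ at each point as the infimum of $T(U,U)$ over unit timelike $U$. For diagonalisable $T$ this is the rest-frame density. For a perfect fluid, $\varrho$ always denotes the rest-frame density.

**Proposition 1.** *Let the bulks be arbitrary and let $o\in S_L$. Suppose that, on $\Sigma_L$ near $o$, either the weak energy condition holds, or $m\ge3$ and $T$ is a perfect fluid. Then $|\varrho|\le C\sqrt\nu$ near $o$.*

*Proof.* In the first case $0\le\varrho\le E=\mu L$. In the second, take a unit slice vector $v$ orthogonal to the fluid velocity. Inverting (1) gives
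$$\varrho=-(m-1)\,L\,y(v,v),\tag{6}$$
and $y$ is bounded on unit slice vectors. ∎

For instance, a brane with constant positive tension, whose remaining matter obeys the weak energy condition, has $S_L=\emptyset$.

### B. Tame matter

Call $F:[0,\infty)\to[0,\infty)$ *admissible* if it is continuous and nondecreasing and $F(s)\ge s$.

**Definition 1.** The matter is *tame* near $o\in S_L$ if, on $\Sigma_L$ near $o$, it obeys the weak energy condition and $\operatorname{tr}T\le F(\varrho)$, where $F$ is admissible and
$$\int_0^1\frac{ds}{F(s)}=\infty.\tag{7}$$

Condition (7) forces $F(0)=0$. The dominant energy condition gives $\operatorname{tr}T\le(m-2)\varrho$, so it implies tameness. Fluids with $\varrho\ge0$ and $p=w\varrho$ are tame for every $w\ge-1$. So is a fluid with $p=\varrho\log(1/\varrho)$ at small density.

**Lemma 1.** *Tame matter satisfies, on $\Sigma_L\cap\mathcal U$,*
$$\mu\ge0,\qquad \|P\|\le mF(E),\qquad |j|^2\le mEF(E).\tag{8}$$
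*Hence $j=0$ and $\pi=0$ on $S_L\cap\mathcal U$.*

*Proof.* For a unit slice vector $v$ and $0\le s\le1$, the weak energy condition applied to $u\pm sv$ gives
$$2s|j_Av^A|\le E+s^2P(v,v).$$
Thus $E\ge0$, and every eigenvalue of $P$ is at least $-E$. Since $\varrho\le E$,
$$\operatorname{tr}P=E+\operatorname{tr}T\le2F(E).$$
Every eigenvalue is therefore at most $2F(E)+(m-2)E\le mF(E)$.

If $E>0$, the choice $s^2=E/(mF(E))$ gives the bound on $j$. If $E=0$, then $P=0$ and so $j=0$. Finally, $E=\mu L\to0$ at $S_L$. ∎

### C. The shell equations

We call the brane *flux-free* if the bulk Einstein tensor satisfies $[G](n,e_a)=0$ on $\Sigma_L$. Put
$$f=-[G](n,\ell),$$
a smooth function on $\Sigma$. Every brane between Einstein spaces, $G^\pm=-\Lambda^\pm g^\pm$, is flux-free, with $f=\Lambda^+-\Lambda^-$.

Introduce the smooth vector fields
$$W_b=\mu\,\partial_t+b\,j^A\partial_A,\qquad V=W_1,\qquad W=W_2 .$$
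Let $\operatorname{div}$ be the divergence with respect to $d\sigma=\sqrt{\det q}\,dt\,dx$.

**Lemma 2.** *A flux-free brane satisfies, on $\Sigma_L\cap\mathcal U$,*
$$W(L)=-\big(f+\bar\varphi(W)\big)L-P^{AB}\bar K_{AB},\tag{9}$$
$$\operatorname{div}V=f+\tau^{ab}\bar{\mathcal H}_{ab}.\tag{10}$$
*By continuity, (10) also holds on $S_L\cap\mathcal U$.*

*Proof.* Let $D$ be the connection of $h$. The jumps of the contracted Codazzi and Gauss equations [13] give
$$D_aT^{ab}=0,\qquad \tau^{ab}\bar K_{ab}=[G](n,n)=-f\nu .$$
By (3),
$$\tau^{ab}\bar K_{ab}=\tfrac12W(\nu)+\nu\bar\varphi(W)+\pi^{AB}\bar K_{AB}.$$
Division by $L$ gives (9).

The normal part of $\ell$ is $n/\nu$, so $\bar{\mathcal H}_{ab}=D_aD_bt+\bar K_{ab}/\nu$. The volume element of $h$ is $L\,d\sigma$. Hence
$$\operatorname{div}V=L\,D_a(T^{ab}\partial_bt)=\tau^{ab}D_aD_bt=\tau^{ab}\bar{\mathcal H}_{ab}+f.\qquad∎$$

## IV. Restrictions on the boundary of the Lorentzian phase

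### A. The boundary is ruled by null curves

**Theorem 1.** *Let the brane be flux-free, with tame matter near $o\in S_L$.*

1. *At $o$ we have $\tau^{ab}=\mu\,n^an^b$, with $\mu\ge0$.*
2. *If $\mu(o)>0$, then in a small adapted box both $\Sigma_L$ and $S_L$ are unions of $t$-lines.*
3. *If $f(o)\ne0$, then $\mu(o)>0$.*

*Proof.* Part 1 follows from Lemma 1.

*Step 1: $\Sigma_L$ is invariant under the local flow of every $W_b$.* Take $M\ge1$ with $\mu\le M$ on $\mathcal U$. By (8) and (9),
$$|W(L)|\le C\,F(ML).$$
By (7), $L$ cannot reach zero in finite parameter along an integral curve of $W$ that starts in $\Sigma_L$. So the local flow of $W$ in $\mathcal U$ preserves $\Sigma_L$ in both directions. By continuity it preserves the closure of $\Sigma_L$, and hence also $S_L$.

On $S_L$ we have $j=0$, so all the $W_b$ agree there. A maximal integral curve of $W$ in $S_L$ is thus a maximal integral curve of each $W_b$. By uniqueness, an integral curve of $W_b$ that starts in $\Sigma_L$ never meets $S_L$, and so stays in $\Sigma_L$.

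If $\mu(o)>0$, shrink $\mathcal U$ so that $\mu>0$ on it and take $b=0$. This proves part 2.

For part 3, suppose that $f(o)\ne0$ and $\mu(o)=0$, so that $\tau(o)=0$. Exchanging the names of the two sides and reversing $t$ and $\ell$ changes the sign of $f$. We may therefore assume $f(o)=-\delta<0$.

*Step 2: $dj^A(o)=0$ for every $A$.* Otherwise, for some $A$, the set $\{j^A=0\}$ is a hypersurface near $o$ that contains $S_L$. Each of its two sides is connected and misses $\partial\Sigma_L$. Since $\Sigma_L$ is open and accumulates at $o$, it contains one whole side.

Take a coordinate ray from $o$ that enters this side transversally. At distance $r$ along it, $|j|\ge\epsilon r$ for some $\epsilon>0$, while $E=\mu\sqrt\nu\le Cr^{3/2}$. Then (8) implies $F(s)\ge\epsilon's^{1/3}$ for some $\epsilon'>0$ and all small $s$. This contradicts (7).

*Step 3: $|j|$ is small compared with $\mu$.* Equation (10) at $o$ now reads $\partial_t\mu(o)=-\delta$. We can choose arbitrarily small boxes in which $\partial_t\mu\le-\delta/2$ and $\mu$ has exactly one zero, $t=t_0(x)$, on each $t$-line.

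On $\Sigma_L\cap\mathcal U$ we have $\mu>0$. Indeed, $\mu=0$ would give $W=0$ and $P=0$ by (8), and then $fL=0$ by (9).

So each $(t,x)\in\Sigma_L\cap\mathcal U$ has $t<t_0(x)$. By Step 1 with $b=0$, the $t$-line from this point stays in $\Sigma_L$ until it reaches $(t_0(x),x)$. That endpoint belongs to $S_L$, so $j$ vanishes there. Since $\partial_tj(o)=0$, integration along the segment shows that for any $\eta>0$, in a small enough box,
$$|j|\le\eta\,(t_0(x)-t)\le 2\eta\mu/\delta .$$

*Step 4: the contradiction.* By Step 3, (8), (9) and $W(o)=0$, we can shrink the box so that on $\Sigma_L\cap\mathcal U$
$$\mu\le1,\qquad |W|\le2\mu,\qquad -\tfrac32\delta\mu\le W(\mu)\le-\tfrac12\delta\mu,$$
$$W(L)\ge\tfrac34\delta L-CF(\mu L).$$
Here $|W|$ is the coordinate norm.

Follow $W$ forwards, with parameter $s$, from a point of $\Sigma_L$. Then $\mu(s)\le\mu(0)e^{-\delta s/2}$, and the curve has coordinate length at most $4\mu(0)/\delta$. If it starts close enough to $o$, it stays in $\Sigma_L\cap\mathcal U$ for all $s\ge0$.

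The positive function $Z=L\sqrt\mu$ tends to zero along this curve. Since $\mu L\le Z$,
$$W(Z)\ge\tfrac34\delta Z-C\sqrt\mu\,F(\mu L)-\tfrac34\delta Z\ge-C\sqrt\mu\,F(Z).$$
Therefore
$$\int_{Z(s)}^{Z(0)}\frac{dZ}{F(Z)}\le C\int_0^\infty\sqrt{\mu}\,ds<\infty .$$
Letting $s\to\infty$ contradicts (7). ∎

Suppose now that the matter is tame near every point of $S_L$ and that $f\neq0$ there. Since $S_L$ is closed, it contains every maximal integral curve of the tangential part of $n$ that meets it. We call these null curves the *generators* of $S_L$.

### B. Consequences for the beginning of time

We say that *time begins or ends* at $o\in S_L$ if there is a function $t$ with $t(o)=0$ and $dt(n)\ne0$ at $o$, such that $t\ge0$ on $\Sigma_L$ near $o$. This covers the big-bang and big-freeze models of [1–3]. It also covers a Lorentzian phase that grows from a single point into one side of a slice.

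**Corollary 1.** *Let the bulks be Einstein spaces, and let time begin or end at $o$.*

*(a) If $\Lambda^+\ne\Lambda^-$, the matter is not tame near $o$. In particular, the dominant energy condition fails at points of $\Sigma_L$ arbitrarily close to $o$.*

*(b) If $\Lambda^+=\Lambda^-$ and the dominant energy condition holds on $\Sigma_L$, then $T_{ab}=0$ on $\Sigma_L$ near $o$.*

*Proof.* Use coordinates adapted to the given $t$, renaming the sides if necessary. In case (a), tameness would make $\Sigma_L$ a nonempty union of $t$-lines near $o$. These contain points with $t<0$.

In case (b), (8) and (10) give $|j|\le C\mu$ and $|\operatorname{div}V|\le C\mu$ on $\Sigma_L$. By Step 1 the flow of $V$ preserves $\Sigma_L$. Differentiating the change-of-variables formula along this flow gives
$$\int_{\Sigma_L}\operatorname{div}(\phi V)\,d\sigma=0$$
for every $C^1$ function $\phi$ with compact support in $\mathcal U$.

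Choose $\phi$ equal to $e^{-Mt}(\epsilon-t-|x|^2)_+^2$ for $t\ge0$. For small $\epsilon$ we have $V(t+|x|^2)\ge0$ on $\Sigma_L\cap\operatorname{supp}\phi$. Hence
$$\operatorname{div}(\phi V)\le(C-M)\mu\phi\quad\text{on }\Sigma_L.$$
With $M>C$ we obtain $\mu=0$ on $\Sigma_L$ near $o$, and then $T=0$ by (8). ∎

Theorem 1 leaves room for changes in which the degenerate direction is tangent to $S_L$; see [14] for their intrinsic geometry. When $d\nu\ne0$, they require a definite tension.

**Corollary 2.** *In Theorem 1, suppose that $\mu(o)>0$ and $d\nu(o)\ne0$. Then $P/E$ has a limit at $o$, with eigenvalue $-1/2$ in the direction $\partial_A\nu$. Consequently, if $P\ge0$, the null curves of Theorem 1 are geodesics of both bulks.*

*Proof.* Here $S_L=\{\nu=0\}$ is a hypersurface tangent to $\partial_t$. So $\partial_tj(o)=0$, and $\pi=\nu\hat\pi$ with $\hat\pi$ smooth. The conservation law reads
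$$\operatorname{div}(\tau^{ab}h_{bA}\,\partial_a)=\tfrac12\tau^{ab}\partial_Ah_{ab}.$$
At $o$ it becomes $\hat\pi_A{}^B\partial_B\nu=-\tfrac12\mu\,\partial_A\nu$, and $P/E=\hat\pi/\mu$. If $P\ge0$ this is impossible, so $d\nu=0$ along the curves and the remark after (3) applies. ∎

## V. Signature-changing branes in bulks of constant curvature

### A. The integral condition is optimal

**Theorem 2.** *Fix an admissible $F$ and two AdS bulks with $\lambda\ne\tilde\lambda$, both positive. There is a smooth brane joining them on which time begins or ends, and whose Lorentzian phase obeys the weak energy condition and $\operatorname{tr}T\le F(\varrho)$, if and only if $\int_0^1ds/F(s)<\infty$.*

*Proof.* Necessity is Corollary 1(a).

For sufficiency we use the flat RW branes of [2], with scale factor $e^{-\xi}$:
$$h=N(\xi)\,d\xi^2+e^{-2\xi}dx\cdot dx.$$
They are regular for every small smooth $N$. Where $N<0$ they carry a perfect fluid. For a suitable choice of the retained regions, the Friedmann and continuity equations of [2] read
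$$r:=\frac{\varrho}{m-1}=\Big|\sqrt{\tilde\lambda^2-1/N}-\sqrt{\lambda^2-1/N}\Big|,\qquad \dot\varrho=(m-1)(\varrho+p).$$
For small $r>0$ the first equation is solved by
$$N=-\frac{4r^2}{(\lambda^2+\tilde\lambda^2-r^2)^2-4\lambda^2\tilde\lambda^2}.\tag{11}$$
Also, $\operatorname{tr}T=\dot\varrho-m\varrho$.

It therefore suffices to find a smooth $\varrho(\xi)$ that is positive for $\xi>0$, vanishes to infinite order at $0$, and satisfies $0\le\dot\varrho\le F(\varrho)$. The odd extension of (11) then gives a smooth brane which is Euclidean for small $\xi<0$.

Since $\int_0^1ds/F<\infty$, the lengths
$$l_k=\frac{2^{1-k}}{F(2^{-k})}+\frac1{k^2}$$
are summable. Place consecutive intervals of these lengths so that they accumulate at $\xi=0$. On the $k$-th interval let $\varrho$ rise from $2^{-k}$ to $2^{1-k}$. Use a rescaled copy of one smooth step function, with slope in $[0,2]$ and constant near its ends.

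Then $0\le\dot\varrho\le2^{1-k}/l_k\le F(\varrho)$. The $i$-th derivative is $O(2^{-k}k^{2i})$, which tends to zero. ∎

### B. Complete branes

Let $m\ge4$. Let the bulks have distinct constant sectional curvatures $\mathcal K^\pm$, and put $\gamma=\mathcal K^--\mathcal K^+$. At non-null points, the difference of the two Gauss equations is
$$\bar K_{ac}y_{bd}+y_{ac}\bar K_{bd}-\bar K_{ad}y_{bc}-y_{ad}\bar K_{bc}=\gamma\,(h_{ac}h_{bd}-h_{ad}h_{bc}).\tag{12}$$

Let $\alpha$ be the second smallest eigenvalue of $\bar K_{AB}$ with respect to $q$, counted with multiplicity. It is a locally Lipschitz function. The next lemma is proved in the Appendix.

**Lemma 3.** *On the closure of $\{\nu\ne0\}$ we have $\alpha\ne0$ and*
$$\bar K=\alpha\,(h+Q),\qquad y=\frac{\gamma}{2\alpha}\,(h-Q),\qquad \operatorname{rank}Q\le1.\tag{13}$$

**Remark.** This extends the density bound of [2] to perfect fluids without symmetry. The repeated principal curvatures for the unit normal are $k^\pm=\alpha/L\pm\gamma L/(4\alpha)$, and $(k^+)^2-(k^-)^2=\gamma$. Choosing $v\in\ker Q$ in (6) gives $\varrho=-(m-1)(k^+-k^-)$. Hence $|\varrho|\le(m-1)\sqrt{|\gamma|}$ exactly where $k^+k^-\ge0$. This region includes a neighbourhood of $S_L$ in $\Sigma_L$.

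Call the brane *complete* if it is a closed embedded hypersurface, without boundary, of a geodesically complete extension of $\mathcal M^+$, such as the whole of AdS.

**Theorem 3.** *Let the bulks have distinct constant curvatures and dimension at least five. Let the matter be tame near every point of $S_L$. Then every generator is a null geodesic. If $s$ is an affine parameter on it in $\mathcal M^+$ and $n=d/ds$, then*
$$\alpha=\frac1{s-s_*}$$
*for some finite $s_*$. Consequently, a complete brane with $\Sigma_L\ne\emptyset$ is Lorentzian everywhere.*

*Proof.* Theorem 1 applies because $f\ne0$. On $S_L$, Lemma 1 and (4) give $y_{ta}=0$, and also $h_{ta}=0$. By (13), $Q_{ta}=0$ and $\bar K_{ta}=0$. Then (3) gives $d\nu=0$ on $S_L$, so the generators are geodesics.

Fix a generator, and choose $t$ to be affine on it in $\mathcal M^+$. On the generator $K^+=\bar K$, and by (3)
$$B_{AB}:=\tfrac12\partial_A\partial_B\nu=\partial_A\bar K_{tB}=\partial_AK^+_{tB}.$$

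*Step 1: a Riccati equation.* On the generator, $\nabla_tn=0$, $\nabla_te_B=\nabla_Bn$ and $\partial_tq_{AB}=2K_{AB}$. In constant curvature $R(e_t,e_A)n=0$. Equating $g(\nabla_t\nabla_An,e_B)$ with $g(\nabla_A\nabla_tn,e_B)$ gives
$$\partial_tK_{AB}-K_{AC}K_B{}^C=B_{AB}.$$
Propagate an orthonormal slice frame by $\dot v^A=-K^A{}_Bv^B$, which keeps it orthonormal. The matrix $\Theta=\alpha(I+Q)$ of $K$ in this frame satisfies
$$\dot\Theta=-\Theta^2+B.\tag{14}$$

*Step 2: at each point $o$ of the generator, $B$ is a multiple of $Q$.* Suppose that $Be\ne0$ for a slice vector $e$. At the points with coordinates $o+re$,
$$\bar K_{tA}=r(Be)_A+O(r^2).$$
This is nonzero for small $r\ne0$. By (3), $\nu$ and $d\nu$ do not both vanish at these points, so Lemma 3 applies there. The rank condition gives
$$Q_{tt}Q_{AB}=Q_{tA}Q_{tB}=\alpha(o)^{-2}r^2(Be)_A(Be)_B+O(r^3).$$

Since $\nu$ and $d\nu$ vanish along the generator, both $\nu$ and $\partial_t\nu$ are $O(r^2)$. Thus $Q_{tt}=\bar K_{tt}/\alpha+\nu=O(r^2)$. Also $Q_{AB}=Q_{AB}(o)+O(r)$, because $\alpha$ is Lipschitz.

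Divide by $r^2$ and let $r\to0$ along a suitable sequence. We find that $(Be)\otimes(Be)$ is a multiple of $Q(o)$. So $Q(o)\neq0$, and $Be$ spans its image. This holds for every $e$ with $Be\ne0$, and $B$ is symmetric, which proves the claim.

*Step 3: focusing.* The matrix $Q^2$ is also a multiple of $Q$. By (14),
$$\Theta(t+\epsilon)=(\alpha-\epsilon\alpha^2)I+(\text{a multiple of }Q)+O(\epsilon^2).$$
The matrices have size at least three, so the first two terms together have second smallest eigenvalue $\alpha-\epsilon\alpha^2$. Ordered eigenvalues are Lipschitz in the matrix, so $\dot\alpha=-\alpha^2$.

On the generator $K(n,\cdot)=0$, so $\alpha$ is independent of the slicing and this equation holds along the whole curve. As $\alpha\ne0$, we obtain $\alpha=1/(s-s_*)$.

The affine range of the generator omits $s_*$, so it has a finite endpoint. On a complete brane the geodesic would converge there to a point of $\Sigma$. The generator could then be continued, contrary to its maximality. Hence $S_L=\emptyset$, and $\Sigma=\Sigma_L$ by connectedness. ∎

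### C. A signature change with the dominant energy condition

**Proposition 2.** *For $m\ge3$ and positive $\lambda\ne\tilde\lambda$, there is a real-analytic brane between the two AdS spaces that has both a Lorentzian and a Euclidean phase, and obeys the dominant energy condition on all of $\Sigma_L$.*

*Proof.* Let $X$ range over $m$-dimensional Minkowski space, and put $w=X\cdot X$. Where $1+\lambda^2w>0$, the AdS metric can be written
$$g=dX\cdot dX-\frac{\lambda^2dw^2}{4(1+\lambda^2w)}+(1+\lambda^2w)\,dz^2 .$$
For small $\xi_0>0$, define
$$\Sigma=\{(X,\xi):X\cdot X=\xi^3,\ X^0>0,\ |\xi|<\xi_0\},\qquad \psi=\xi^3+\tfrac94\xi^4 .$$
Embed $\Sigma$ by $(X,\xi)\mapsto(X,z(\xi))$, with
$$\frac{dz}{d\xi}=\frac{\sqrt{1+\lambda^2\psi}}{1+\lambda^2\xi^3}.$$

The induced metric is the restriction of the flat metric $dX\cdot dX+d\xi^2$, independently of $\lambda$. In that flat metric the normal $X\cdot dX-\frac32\xi^2d\xi$ has squared norm $\psi$. So $\Sigma$ is Lorentzian for $\xi>0$ and Euclidean for $\xi<0$. The set $S_L=\{\xi=0\}$ is a light cone without its vertex.

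The slices of constant $X^0$ are spacelike. In each bulk, take their null normal that is transverse to $\Sigma$ along the connected set $S_L$. It is then transverse everywhere. Scale it so that $g(\ell,e_a)=\partial_aX^0$. These riggings satisfy the gluing conditions for suitable one-sided neighbourhoods of $\Sigma$.

For $\xi>0$ put $a=\xi^{3/2}$. Then $h=d\chi^2+a^2h_{dS}$, where $h_{dS}$ is the unit de Sitter metric and $d\chi^2=d\xi^2+da^2$. Since $|\nabla a|^2=1+\lambda^2a^2$ in the bulk, the principal curvature along the de Sitter directions satisfies
$$k^2=\frac{1+\lambda^2a^2-(da/d\chi)^2}{a^2}=\lambda^2+\frac1\psi .$$

The two values $k^\pm$ have the same sign. Indeed, they never vanish and they diverge at $S_L$, while $[k]=L\,y(v,v)\to0$ for a unit vector $v$ tangent to the spheres of constant $X^0$ and $\xi$. Retaining the complementary regions reverses the sign of $[k]$. We can therefore arrange that
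$$\Delta:=-[k]=\frac{|\lambda^2-\tilde\lambda^2|}{\sqrt{\lambda^2+1/\psi}+\sqrt{\tilde\lambda^2+1/\psi}}>0 .$$

By symmetry, $T=-\varrho\,a^2h_{dS}+p_\chi\,d\chi^2$. Israel's formula and conservation give
$$p_\chi=-(m-1)\Delta,\qquad \varrho=(m-1)\Delta+a\frac{d\Delta}{da}.$$
Both $\Delta$ and $a$ increase with $\xi$, so $\varrho\ge|p_\chi|$. The other principal pressures equal $-\varrho$. The dominant energy condition follows. ∎

The generators in this example are the rays of the cone. For $m\ge4$, its missing vertex is the focal point required by Theorem 3.

## Appendix: proof of Lemma 3

First let $\nu\ne0$. Choose an orthonormal slice basis that diagonalises $\bar K$, with eigenvalues $k_A$. There are at least three basis vectors. No summation is implied below.

For distinct $A,B,C$, equation (12) gives
$$k_Ay_{BC}=0,\qquad k_Ay_{BB}+k_By_{AA}=\gamma .$$
If no $k_A$ vanishes, $y$ is diagonal on the slice. If $k_1=0$, the remaining $k_B$ all equal $\gamma/y_{11}\ne0$. Then $y_{1B}=0$ for $B\neq1$, and a rotation of the remaining vectors diagonalises $y$ too.

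Give $\mathbb R^2$ the nondegenerate product
$$\langle(a,b),(a',b')\rangle=(ab'+a'b)/\gamma,$$
and set $\beta_{ab}=(\bar K_{ab},y_{ab})$. Equation (12) becomes
$$\langle\beta_{ac},\beta_{bd}\rangle-\langle\beta_{ad},\beta_{bc}\rangle=h_{ac}h_{bd}-h_{ad}h_{bc}.\tag{15}$$
Put $v_A=\beta_{AA}$, $z_A=\beta_{tA}$ and $v_t=\beta_{tt}$. For $A\ne B$,
$$\langle v_A,v_B\rangle=1,\qquad \langle z_A,v_B\rangle=0,\qquad \langle z_A,z_B\rangle=0,$$
$$\langle v_t,v_A\rangle-\langle z_A,z_A\rangle=-\nu .$$
We claim that some $v$ with $\langle v,v\rangle=1$ satisfies $\langle\beta_{ab},v\rangle=h_{ab}$.

*Case 1: some $z_A$, say $z_1$, is nonzero.* The vectors $v_2,\dots,v_{m-1}$ lie on the line $z_1^\perp$ and have product $1$ with $v_1$, so they coincide. Their common value $v$ is a unit vector orthogonal to every $z_A$. The line $v^\perp$ is non-null, so $\langle z_1,z_B\rangle=0$ forces $z_B=0$ for $B\ge2$. Hence $\langle v_t,v\rangle=-\nu$, as required.

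*Case 2: all $z_A$ vanish.* Put $v_0=-v_t/\nu$. The vectors $v_0,\dots,v_{m-1}$ have mutual products $1$. If $v_0\ne v_1$, then $v_2$ and $v_3$ lie on the line $(v_0-v_1)^\perp$ and have product $1$ with $v_0$, so $v_2=v_3$. Two of the vectors thus always coincide, and their common value is the required $v$.

Write $v=(\alpha_0,\gamma/(2\alpha_0))$ and $v'=(\alpha_0,-\gamma/(2\alpha_0))$. Then $v'\perp v$ and $\langle v',v'\rangle=-1$, so $\beta=hv+Qv'$ for a symmetric tensor $Q$. Equation (15) reduces to $Q_{ac}Q_{bd}=Q_{ad}Q_{bc}$, that is, $\operatorname{rank}Q\le1$. At least $m-2\ge2$ of the $m-1$ slice eigenvalues of $\bar K$ equal $\alpha_0$, so $\alpha_0=\alpha$.

Finally, $\gamma/(2\alpha)$ is a slice eigenvalue of $y$ and is therefore locally bounded. So $\alpha$ cannot vanish at a limit of non-null points, and (13) extends to such limits by continuity. ∎
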